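# Existence without superlinear growth: the sharp condition for multiple integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For simple integrals, superlinear growth in Tonelli's theorem can be replaced by the condition F(ξ) − ξ·∇F(ξ) → −∞. We prove that for scalar multiple integrals this condition is necessary and sufficient for general solvability of the Dirichlet problem. The convex integrand needs no symmetry, smoothness, strict convexity or upper growth bound. The domain is any Lipschitz domain, and the boundary datum need only be continuous. We deduce an existence theorem with neither convexity nor superlinearity. For systems with linear growth, the same condition in rank-one directions characterizes attainment of the boundary datum. Under the standard upper Hessian bound it also characterizes solvability. As a by-product, we remove the boundedness hypothesis from W^{1,1}-regularity in the full sharp range μ ≤ 3.

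## 1. Introduction

Let n ≥ 2 and let Ω ⊂ ℝⁿ be a bounded Lipschitz domain. We study the problem

$$
\text{minimize}\quad J(v)=\int_\Omega \big[F(\nabla v)+g(x,v)\big]\,dx\quad\text{over } v\in u_0+W^{1,1}_0(\Omega;\mathbb R^N).\tag{P}
$$

**Standing assumptions.** The integrand F: ℝ^{N×n} → ℝ is convex, and g is a Carathéodory function with g(·,0) ∈ L¹. Moreover,

$$
F(\xi)\ge c_0|\xi|-c_1,\qquad |g(x,y)-g(x,z)|\le\Lambda|y-z|,\qquad g(x,y)\ge-\alpha(x)-\beta|y|.\tag{1.1}
$$

Here c₀ > 0, α ∈ L¹(Ω) and 0 ≤ β < c₀λ, where λ is the best constant in λ‖w‖₁ ≤ ‖∇w‖₁ on W₀^{1,1}.

Minimizing sequences are then bounded in W^{1,1}. If F is not superlinear, their limits may have jumps or Cantor parts, and may lose the boundary datum. For which F does (P) always have a solution?

In one variable, Clarke [12], Cellina–Treu–Zagatti [11] and Crasta–Malusa [13] found substitutes for superlinearity. The condition of [11, 13] is

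$$
F(\xi)-p\cdot\xi\to-\infty\quad\text{as }|\xi|\to\infty,\text{ uniformly for }p\in\partial F(\xi).\tag{E}
$$

Crasta and Malusa also allowed non-convex integrands when g is concave. These proofs rest on the DuBois-Reymond first integral, which gives no pointwise bound in several variables.

### Previous results in several variables

- In the tradition of Bernstein and Serrin [19], necessary and sufficient conditions were found by Cellina–Staicu [10] and Beck–Bulíček–Maringová [3]. They treat N = 1, g = 0 and **radial**, strictly convex, C² integrands φ(|ξ|), with a monotonicity or doubling condition on φ″. The criterion of [3] is ∫^∞ tφ″(t) dt = ∞, which is (E). It gives Lipschitz solutions for C^{1,1} data on C¹ domains with an exterior ball condition.
- For non-radial integrands and for systems, the recent boundary attainment results of Meyer [18] and Bildhauer–Fuchs [6] require curvature or convexity conditions on ∂Ω.
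- For μ-elliptic integrands (see (1.2)), relaxed minimizers lie in W^{1,1} if μ < 1 + 2/n, or if μ ≤ 3 and they are locally bounded (Bildhauer [5], Beck–Schmidt [4]; see the account in [17]). Gmeineder [17] showed that this fails for μ > 3.
- For non-convex scalar integrands, Cellina [8] and Friesecke [14] characterized attainment for affine data. Sychev [20] and Zagatti [22] treated other data, under growth assumptions or restrictions on the data.

### New results

**Theorem 1.** Let N = 1. The following are equivalent.

(a) F satisfies (E).

(b) (P) has a solution for every Ω, every g and every u₀ ∈ W^{1,1}(Ω) ∩ C(Ω̄).

(c) (P) has a solution for every Ω, every Lipschitz u₀, and every smooth convex g = g(y) ≥ 0 with bounded first and second derivatives.

Under (E), for data as in (b) with inf J < ∞, every minimizing sequence has a subsequence converging in L¹ to a solution, and all solutions are bounded.

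For example, the theorem applies to F(ξ) = |ξ₁| − log(1+|ξ₁|) + exp(ξ₂²) on every planar Lipschitz domain.

The next result is a multidimensional counterpart of the theorem of [13].

**Theorem 2.** Let f: ℝⁿ → ℝ be lower semicontinuous with f(ξ) ≥ c₀|ξ| − c₁. Suppose that its convex envelope F satisfies (E) and is affine near each point where F < f. Suppose that g is nonincreasing in y, or nondecreasing in y, or independent of x and concave. Then ∫[f(∇v) + g(x,v)] attains its infimum on u₀ + W₀^{1,1}(Ω) for every u₀ ∈ W^{1,1}(Ω) ∩ C(Ω̄).

For systems we assume *linear growth*, F(ξ) ≤ C(1+|ξ|). Put F^∞(η) = lim_{t→∞} F(tη)/t. The relaxed functional on BV(Ω;ℝ^N) is

$$
\bar J(v)=\int_\Omega[F(\nabla v)+g(x,v)]\,dx+\int_\Omega F^\infty\Big(\frac{dD^sv}{d|D^sv|}\Big)d|D^sv|+\int_{\partial\Omega}F^\infty((u_0-v)\otimes\nu)\,d\mathcal H^{n-1}.
$$

It has minimizers, and min J̄ = inf J [5, 15].

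We say that F *has an asymptote in the direction* η ≠ 0 if F(tη) − ct is bounded on t ≥ 0 for some c. By Lemma 5 below, (E) means that F has no asymptotes. Its rank-one version is:

**(E₁)** F has no asymptote in any rank-one direction.

Write F′(ξ;η) for the one-sided directional derivative, and set

$$
\gamma(s)=\inf\{F^\infty(\eta)-F'(\xi;\eta):\ |\xi|\le s,\ |\eta|=1,\ \operatorname{rank}\eta=1\}\ \ge 0 .
$$

**Theorem 3.** Let N ≥ 1, let F have linear growth, and consider Lipschitz data u₀.

(i) If (E₁) holds, every minimizer of J̄ has trace u₀.

(ii) If (E₁) holds, every minimizer of J̄ solves (P), provided one of the following also holds:

- **(S)** F ∈ C² with |D²F(ξ)| ≤ C/(1+|ξ|), and g is convex in y with ∇_y g Lipschitz on Ω × ℝ^N;
- **(U)** ∫₀^∞ γ(s) ds = ∞.

(iii) If (E₁) fails, there are data as in Theorem 1(c) for which (P) has no solution and a minimizer of J̄ misses the boundary datum.

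Thus (E₁) is the exact condition for solvability in the class (S), with no lower ellipticity bound. It is also the exact condition for F = φ(‖ξ‖), where ‖·‖ is any norm and φ is convex and nondecreasing. Indeed, in that case γ(s) ≥ c(φ′(∞) − φ′₊(Cs)), so (E₁) implies (U).

**Theorem 4.** Let N ≥ 1, g = 0 and u₀ ∈ W^{1,1}. Let F ∈ C² have linear growth and satisfy

$$
c(1+|\xi|)^{-\mu}I\le D^2F(\xi)\le C(1+|\xi|)^{-1}I\tag{1.2}
$$

with μ ≤ 3. Then every minimizer of J̄, bounded or not, belongs to W^{1,1}(Ω;ℝ^N).

The range of μ is sharp by [17]. We do not know whether Theorem 3(ii) holds for N ≥ 2 with neither (S) nor (U). We do not treat integrands F depending on x.

## 2. Limits of subsolutions have no singular part

**Lemma 5.** (E) holds if and only if F has no asymptotes.

*Proof.* If the convex function F(tη) − ct is bounded on t ≥ 0, it is nonincreasing. Hence p·η ≤ c for p ∈ ∂F(tη). So F(tη) − p·tη is bounded below, and (E) fails.

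Conversely, suppose |ξ_j| → ∞, p_j ∈ ∂F(ξ_j) and F\*(p_j) = p_j·ξ_j − F(ξ_j) ≤ C. Since F is finite, F\* is superlinear. We may therefore assume p_j → p and η_j = ξ_j/|ξ_j| → η. For 0 ≤ t ≤ |ξ_j|,

$$
t\,p_j\cdot\eta_j-C\le F(t\eta_j)\le F(0)+t\,p_j\cdot\eta_j .
$$

Letting j → ∞ gives an asymptote in the direction η. ∎

Call G ∈ C^∞(ℝⁿ) *regular* if εI ≤ D²G ≤ ε⁻¹I for some ε > 0. No estimate below depends on ε.

The next proposition is the core of the paper. We touch a subsolution from above by rescalings of G\*, which are Cellina's comparison functions [9]. We then estimate the contact set as in the Alexandrov–Bakelman–Pucci method (see [7]). Condition (E) bounds the gradient on the contact set, so the estimate does not see concentrations.

**Proposition 6.** Let N = 1 and let F satisfy (E). Let G_j be regular, with G_j → F locally uniformly. Let D be an open ball, and let v_j ∈ C(D̄) satisfy 0 ≤ v_j ≤ L. Assume that v_j is C² on P_j = D ∩ {v_j > 0}, and that

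$$
\operatorname{div}\nabla G_j(\nabla v_j)\ge-\Lambda\ \text{ in }P_j,\qquad \sup_j\int_{P_j}\big(|\nabla v_j|+|G_j(\nabla v_j)|\big)<\infty .
$$

Suppose v_j → v pointwise on a set Z ⊂ D of full measure. Then:

(i) v ∈ W^{1,1}_loc(D).

(ii) If P_j = D for all j, then for a.e. x ∈ Z there is R such that v(z) ≤ v(x) + R|z − x| for all z ∈ Z.

*Proof.* **Step 1: normalization.** Subtract from G_j its tangent affine function at 0. Along a subsequence these affine functions converge, and all hypotheses used below, including (E), are preserved. So we may assume G_j ≥ G_j(0) = 0 and G_j\* ≥ G_j\*(0) = 0.

For each M there is an integer R(M) such that, for all large j,

$$
G_j^*(p)\le M\ \Longrightarrow\ |\nabla G_j^*(p)|\le R(M).\tag{2.1}
$$

To see this, use (E) to choose R with p·ξ − F(ξ) ≥ M + 1 whenever |ξ| = R and p ∈ ∂F(ξ). The gradients ∇G_j are locally uniformly bounded. If ξ_j → ξ, every limit point of ∇G_j(ξ_j) lies in ∂F(ξ). Hence, for large j, the function

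$$
G_j^*(\nabla G_j(\xi))=\xi\cdot\nabla G_j(\xi)-G_j(\xi)
$$

exceeds M on {|ξ| = R}. It is nondecreasing along rays, and (2.1) follows.

With m_K = sup_j max_{|ξ|≤K} G_j(ξ) < ∞, we also have

$$
K|p|\le G_j^*(p)+m_K\qquad\text{for all }K>0.\tag{2.2}
$$

**Step 2: the Hopf–Lax evolution.** For y ∈ D and t > 0 let

$$
w_j(y,t)=\max_{x\in\bar D}\Big[v_j(x)-t\,G_j^*\Big(\frac{x-y}{t}\Big)\Big]\ \ge v_j(y).
$$

Let x be a maximum point and p = (x − y)/t. Then G_j\*(p) ≤ L/t. By (2.2),

$$
|x-y|\le\delta(t):=\inf_{K>0}\frac{L+tm_K}{K},
$$

and δ(t) → 0 as t → 0. In particular w_j(y,t) → v_j(y) as t → 0.

The function w_j is locally Lipschitz. At its points of differentiability,

$$
\nabla_y w_j=\nabla G_j^*(p),\qquad \partial_tw_j=G_j(\nabla_yw_j).\tag{2.3}
$$

**Step 3: the contact estimate.** Fix open sets U ⋐ V ⋐ D, and take t ≤ 1 with δ(t) < dist(U,∂V). Let C_{j,t} be the set of maximum points belonging to those y ∈ U for which w_j(y,t) > 0. Then C_{j,t} ⊂ V ∩ P_j. At x ∈ C_{j,t}, the conditions for an interior maximum give

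$$
\nabla v_j(x)=\nabla G_j^*(p),\qquad D^2v_j(x)\le t^{-1}S^{-1},\quad\text{where } S=D^2G_j(\nabla v_j(x)).
$$

Thus y = T(x), where T(x) = x − t∇G_j(∇v_j(x)) is C¹ on P_j. This also shows that C_{j,t} is a Borel set.

The matrix DT(x) is similar to I − tS^{1/2}D²v_j(x)S^{1/2}. The latter is positive semidefinite and has trace at most n + tΛ. By the arithmetic–geometric mean inequality,

$$
0\le\det DT\le(1+t\Lambda/n)^n\le e^{t\Lambda}\qquad\text{on }C_{j,t}.
$$

The area formula and (2.3) now give, for every Borel function Θ ≥ 0,

$$
\int_{U\cap\{w_j(\cdot,t)>0\}}\Theta(\nabla_y w_j(y,t))\,dy\le e^{t\Lambda}\int_{C_{j,t}}\Theta(\nabla v_j)\,dx.\tag{2.4}
$$

If Θ(0) = 0, the left integral may be taken over all of U, because ∇_y w_j = 0 a.e. where w_j = 0.

**Step 4: proof of (i).** Take Θ = G_j in (2.4) and integrate in time, using (2.3). This gives

$$
\|w_j(\cdot,t)-v_j\|_{L^1(U)}\le Ct,\tag{2.5}
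$$

with C independent of j.

Pass to a subsequence such that, for every integer R, the functions 1_{P_j} min(|∇v_j|,R) converge weakly\* in L^∞(D) to some b_R. The b_R increase with R and have uniformly bounded integrals. So b = sup_R b_R belongs to L¹(D).

Fix t. By (2.1), |∇v_j| ≤ R(L/t) on C_{j,t} for large j. Taking Θ = |·| in (2.4), we obtain

$$
\limsup_{j\to\infty}\int_U|\nabla_y w_j(y,t)|\,dy\le e^{t\Lambda}\int_V b .\tag{2.6}
$$

Choose t_k → 0, and then j_k → ∞ fast enough. By (2.5), w_{j_k}(·,t_k) → v in L¹(U). By (2.6) and lower semicontinuity of the total variation,

$$
|Dv|(U)\le\int_V b .
$$

Since U ⋐ V ⋐ D are arbitrary, Dv is a measure and |Dv| vanishes on compact null sets. This proves (i).

**Step 5: proof of (ii).** Now w_j > 0 everywhere. Taking Θ = 1 gives |C_{j,t}| ≥ e^{−tΛ}|U|. For x ∈ C_{j,t} and z ∈ D,

$$
v_j(z)-v_j(x)\le t\big[G_j^*(p+(z-x)/t)-G_j^*(p)\big].
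$$

Put R = R(3L/t) and let j be large. By (2.1), G_j\* has slope at most R as long as it stays below 3L/t. Since G_j\*(p) ≤ L/t, it is therefore R-Lipschitz on the ball of radius L/(tR) about p.

Hence v_j(z) − v_j(x) ≤ R|z − x| if |z − x| ≤ L/R. For the remaining z this inequality follows from 0 ≤ v_j ≤ L. It passes to the limit for z ∈ Z and x ∈ Z ∩ limsup_j C_{j,t}. The last set has measure at least e^{−tΛ}|U|. Let t → 0 and then U ↑ D. ∎

## 3. Sufficiency in Theorem 1

Assume (E), and let the data be as in (b). We may assume m = inf J < ∞ and, subtracting g(x,0), that g(x,0) = 0.

**Step 1: approximation.** For integers k ≥ c₀, put

$$
F_k(\xi)=\min_\eta\,[F(\eta)+k|\xi-\eta|].
$$

These functions are convex and k-Lipschitz. They satisfy F_k ≥ c₀|ξ| − c₁ and increase to F locally uniformly. Approximating from below avoids any Lavrentiev gap.

Let z_k be a minimizing sequence that converges in L¹. Choose φ_k ∈ C^∞(ℝⁿ) with φ_k → u₀ uniformly on Ω̄ and ‖φ_k − u₀‖_{W^{1,1}} ≤ k⁻². Then choose ζ_k ∈ φ_k + C_c^∞(Ω) with ‖ζ_k − z_k‖_{W^{1,1}} ≤ 2k⁻², and ε_k ∈ (0,1/k) with ε_k‖∇ζ_k‖₂² ≤ 1/k.

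With ρ_r the standard mollifier, set

$$
G_k=F_k*\rho_{k^{-2}}+\varepsilon_k|\xi|^2 .
$$

Then G_k is regular and F_k ≤ G_k ≤ F_k + 1/k + ε_k|ξ|². In particular G_k → F locally uniformly.

Extend g by zero for x ∉ Ω, and mollify it in (x,y) at scale 1/k to obtain g_k. Then |∂_y g_k| ≤ Λ and |g_k| ≤ Λ(1+|y|). Also g_k ≥ −α_k(x) − β|y|, with α_k bounded in L¹(Ω). For a.e. x we have g_k(x,·) → g(x,·). Dominated convergence and the Lipschitz bound show that ∫g_k(x,v_k) → ∫g(x,v) whenever v_k → v in L¹.

Let v_k minimize J_k(v) = ∫[G_k(∇v) + g_k(x,v)] on φ_k + W₀^{1,2}(Ω). By the classical De Giorgi and Schauder theory for uniformly elliptic scalar problems [16], v_k ∈ C^∞(Ω) ∩ C(Ω̄). The Euler–Lagrange equation gives

$$
|\operatorname{div}\nabla G_k(\nabla v_k)|\le\Lambda .
$$

By construction, limsup J_k(v_k) ≤ limsup J_k(ζ_k) ≤ m. By (1.1), both ‖v_k‖_{W^{1,1}} and ∫|G_k(∇v_k)| are bounded. Along a subsequence, v_k → u in L¹ and a.e., with u ∈ BV(Ω).

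**Step 2: a uniform bound.** For s > sup_k ‖φ_k‖_{L^∞(Ω)}, let A_s = {v_k > s} and ω(s) = ∫(v_k − s)₊. Sobolev's inequality and comparison of v_k with min(v_k,s) give

$$
\omega(s)\le C|A_s|^{1/n}\int_{A_s}|\nabla v_k|\le C|A_s|^{1/n}\big(|A_s|+\omega(s)\big).
$$

Since |A_s| ≤ C/s, the last term can be absorbed for s ≥ s₁, with s₁ independent of k. Then ω ≤ C(−ω′)^{1+1/n}. So ω^{1/(n+1)} decreases at least at a fixed positive rate while it is positive. The same argument applies to −v_k. Hence |v_k| ≤ L, with L independent of k.

**Step 3: the interior.** Apply Proposition 6 to L + 1 + v_k on balls D ⋐ Ω. It gives u ∈ W^{1,1}_loc(Ω). Since u ∈ BV(Ω), we have u ∈ W^{1,1}(Ω).

**Step 4: the boundary.** Fix x₀ ∈ ∂Ω and ε > 0. Take a ball D about x₀ such that |u₀ − u₀(x₀)| < ε on D̄ ∩ Ω̄. For large k, the function

$$
1_\Omega\,\big(v_k-u_0(x_0)-2\varepsilon\big)_+
$$

is continuous on D̄, and these functions satisfy the hypotheses of Proposition 6. Their limit 1_Ω(u − u₀(x₀) − 2ε)₊ therefore belongs to W^{1,1}_loc(D). It has no jump across ∂Ω, so its inner trace is zero.

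Thus u ≤ u₀ + 3ε on D ∩ ∂Ω in the sense of traces. Cover ∂Ω by such balls and let ε → 0 to get u ≤ u₀ on ∂Ω. The same argument for −v_k and G_k(−·) gives u ≥ u₀. Hence u ∈ u₀ + W₀^{1,1}(Ω).

**Step 5: minimality.** Convex integrals of the gradient that are bounded below are lower semicontinuous on W^{1,1} under L¹ convergence. Since G_k ≥ F_l for k ≥ l,

$$
\int_\Omega[F_l(\nabla u)+g(x,u)]\le\liminf_k J_k(v_k)\le m .
$$

Letting l → ∞ gives J(u) = m. This proves (a) ⇒ (b).

**Step 6: differentiability.** We record a fact needed for Theorem 2. Apply Proposition 6(ii) to L + 1 ± v_k on a ball D ⋐ Ω. It shows that the sets

$$
E_R=\{x\in Z:\ |u(z)-u(x)|\le R|z-x|\text{ for all }z\in Z\}
$$

cover almost all of D.

Let x₀ ∈ E_R be a density point of E_R at which u is approximately differentiable. Put ℓ(z) = u(x₀) + ∇u(x₀)·(z − x₀). For z ∈ Z tending to x₀, we can choose x ∈ E_R such that both |x − z| and |u(x) − ℓ(x)| are o(|z − x₀|). Consequently, for a.e. x₀ ∈ Ω,

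$$
\|u-\ell\|_{L^\infty(B_r(x_0))}=o(r).\tag{3.1}
$$

**Step 7: arbitrary minimizing sequences.** Let ũ be the L¹ limit of any minimizing sequence. Replacing g by g + |y − ũ(x)| preserves the standing assumptions and the infimum m. The minimizer u constructed above for the new problem satisfies J(u) + ‖u − ũ‖₁ = m. Hence u = ũ.

So ũ is a bounded solution satisfying (3.1). In particular, every solution has these properties, and the set of solutions is compact in L¹. ∎

## 4. Necessity

The implication (b) ⇒ (c) is trivial. We now prove (c) ⇒ (a) and Theorem 3(iii) together.

Assume that N = 1 or that F has linear growth. By Lemma 5 and a rotation, we may suppose that F(ta⊗e_n) − ct is bounded for t ≥ 0, where a ≠ 0. By (1.1), c > 0. By convexity,

$$
F(\xi+ta\otimes e_n)\le F(\xi)+ct\qquad\text{for all }\xi\text{ and all }t\ge0.\tag{4.1}
$$

**A one-dimensional profile.** Put F₀(b) = F(b⊗e_n). The function F₀(ta) − ct is nonincreasing on ℝ and bounded below. By Hahn–Banach there is p ∈ ℝ^N with p·a = c and F₀\*(p) < ∞.

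By (1.1), F₀\* is finite near 0. So p_s = (1 − s)p is interior to its domain for 0 < s ≤ 1. Let b(s) be the element of least norm in ∂F₀\*(p_s). It is a Borel function, bounded away from s = 0.

The function κ(s) = F₀\*(p_s) is convex and continuous on [0,1], hence absolutely continuous. For a.e. s,

$$
\kappa'(s)=-p\cdot b'\qquad\text{for every }b'\in\partial F_0^*(p_s).\tag{4.2}
$$

Therefore F₀(b(s)) = p_s·b(s) − κ(s) is integrable, and so is b by (1.1). Put U(s) = ∫₀^s b, and regard U as a function of x_n.

**The data.** Let V(s) = s + ∫₀^s |b| and ψ(x′) = V⁻¹((|x′| − 1)₊). Define

$$
\Omega=\{(x',x_n):\ |x'|<3/2,\ \psi(x')<x_n<1\}.
$$

Both ψ and U∘ψ are 1-Lipschitz, and ψ ≤ 1/2. So Ω is a Lipschitz domain, and the restriction of U to ∂Ω is Lipschitz.

Fix 0 ≤ χ ∈ C_c^∞({|x′| < 1}) with ∫χ = 1. Let u₀ be a Lipschitz extension of the boundary values of U − aχ(x′)(1 − x_n).

Let q ≥ 0 be smooth and convex, with q(t) = 0 for t ≤ −1 and q(t) = t for t ≥ 1. Put g(y) = q(M − p·y), with M so large that M − p·U ≥ 1. Then

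$$
g(y)\ge g(U)-p\cdot(y-U).\tag{4.3}
$$

**Upper bound.** The functions v_δ = U − aχ(x′)(1 − x_n/δ)₊ are admissible. In the layer {x_n < δ}, (4.1) gives

$$
F(\nabla v_\delta)\le F(b\otimes e_n+\eta_\delta)+c\chi/\delta\le C(1+|b|)+c\chi/\delta ,
$$

where η_δ is uniformly bounded. The second inequality is clear under linear growth. If N = 1, it follows from (4.1), because b(s) ∈ b(1) + [0,∞)a by monotonicity of ∂F₀\*. Letting δ → 0 gives inf J ≤ J(U) + c.

**Lower bound.** Let v be admissible with J(v) < ∞. Extend v − U by zero to the slab {0 < x_n < 1}. The extension is in W^{1,1}. The function W(s) = ∫(v − U)(x′,s) dx′ is absolutely continuous, with W(0) = −a and W(1) = 0.

For a.e. s, the mean of ∇v on the horizontal slice Ω_s is b̄(s)⊗e_n, where b̄ = b + W′/|Ω_s|. Jensen's inequality gives

$$
\int_{\Omega_s}F(\nabla v)\ge|\Omega_s|F_0(\bar b(s))\ge|\Omega_s|F_0(b(s))+p_s\cdot W'(s).\tag{4.4}
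$$

Together with (4.3), this yields

$$
J(v)-J(U)\ge\int_0^1(p_s\cdot W)'\,ds=c .
$$

If v were a minimizer, equality would hold in (4.4) for a.e. s. Then b̄(s) ∈ ∂F₀\*(p_s), and (4.2) gives p·W′ = 0 a.e. This contradicts p·W(0) = −c and W(1) = 0. So (P) has no solution.

Under linear growth, J̄(U) = J(U) + c = inf J. Thus U is a relaxed minimizer that misses the boundary datum. ∎

## 5. Proof of Theorem 2

We use local cone perturbations, as in [8, 14, 20]. We may assume that the convexified problem has finite infimum. By Section 3, its solution set 𝓜 is nonempty and compact in L¹. It suffices to find u ∈ 𝓜 with f(∇u) = F(∇u) a.e.

Let u ∈ 𝓜, and suppose F(∇u) < f(∇u) on a set of positive measure. Pick a point x₀ of this set at which (3.1) holds. Then F agrees with an affine function F_a ≤ F on a closed ball of some radius η > 0 about ∇u(x₀).

Put π(z) = η(r/2 − |z − x₀|). On B_r = B_r(x₀) define

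$$
u^+=\max(u,\ell+\pi),\qquad u^-=\min(u,\ell-\pi),
$$

and let u^± = u elsewhere.

Fix ε < η/8. For small r we have |u − ℓ| ≤ εr on B_r. Then u^± − u has compact support in B_r, and ±(u^± − u) > 0 on B_{r/4}. The function F − F_a is nonnegative, and it vanishes at ∇u^± a.e. where u^± ≠ u. Since ∫F_a(∇u^±) = ∫F_a(∇u),

$$
\int_\Omega F(\nabla u^\pm)\le\int_\Omega F(\nabla u).
$$

If g is nonincreasing, choose u ∈ 𝓜 maximizing ∫u. Then u⁺ ∈ 𝓜 has a larger integral, a contradiction. The nondecreasing case is symmetric.

In the remaining case g is concave and has a maximum point y₀. Choose u ∈ 𝓜 maximizing ∫|u − y₀|. If u(x₀) > y₀, then u⁺ gives a contradiction. If u(x₀) < y₀, then u⁻ does.

Suppose u(x₀) = y₀. Since ∇u = 0 a.e. on {u = y₀}, we may assume ℓ ≡ y₀. The function

$$
d(t)=\max_\pm\,[g(y_0)-g(y_0\pm t)]
$$

is convex and nondecreasing on t ≥ 0, with d(0) = 0. Choose the sign that attains d(ηr/4). For small ε,

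$$
\int_{B_r}[g(y_0)-g(u^\pm)]\ge|B_{r/4}|\,d(\eta r/4)\ge|B_r|\,d(\varepsilon r)\ge\int_{B_r}[g(y_0)-g(u)].
$$

Thus u^± ∈ 𝓜. For small ε we also have

$$
\int_{B_r}|u^\pm-y_0|\ge|B_{r/4}|\,\eta r/4>\varepsilon r|B_r|\ge\int_{B_r}|u-y_0| ,
$$

which contradicts the choice of u. ∎

## 6. Systems

In this section F has linear growth and is therefore Lipschitz. Let u minimize J̄.

### 6.1 Attainment of the boundary datum: Theorem 3(i)

We push u inward to open a thin layer, and then spread a small part of the boundary jump across that layer.

Near a point x₀ ∈ ∂Ω, choose a coordinate cylinder in which Ω = {d > 0}, where d(x) = x_n − ψ(x′) and ψ is Lipschitz. Only the trace of u₀ matters. After shrinking the cylinder, we may therefore take u₀ Lipschitz on ℝⁿ and independent of x_n in the cylinder.

Extend all competitors by u₀ outside Ω. The boundary term of J̄ then becomes an ordinary jump term. Write ν̂(x′) = ∇d, and let j(x′) be the inner trace of u − u₀ on {d = 0}.

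Let ζ ≥ 0 be a smooth cutoff supported in the cylinder and equal to 1 near x₀. For small t > 0, put Φ_t(x) = x + tζ(x)e_n and u_t = u∘Φ_t⁻¹. Then u_t = u₀ outside Ω and ‖u_t − u‖₁ ≤ Ct. Since DΦ_t = I + O(t), a change of variables gives

$$
\bar J(u_t)\le\bar J(u)+Ct .
$$

Over a small disc D′ about x₀′, we have u_t = u₀ in the layer {0 < d < t}, and u_t jumps by j across {d = t}.

Given w ∈ C_c¹(D′;ℝ^N), add w(x′)d(x) to u_t in this layer. The gradient there becomes ∇u₀ + w⊗ν̂ + d∇w, and the jump becomes j − tw. Minimality of u gives

$$
0\le Ct+C_wt^2+t\int_{D'}F(w\otimes\hat\nu)\,dx'+\int_{D'}\big[F^\infty((j-tw)\otimes\hat\nu)-F^\infty(j\otimes\hat\nu)\big]dx',
$$

where C does not depend on w. Divide by t and let t → 0:

$$
0\le C+\int_{D'}\big[F(w\otimes\hat\nu)+(F^\infty)'(j\otimes\hat\nu;\,-w\otimes\hat\nu)\big]dx'.
$$

The integrand is uniformly Lipschitz in w. So the inequality extends to all w ∈ L¹(D′). Taking w = Mj, we obtain

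$$
-C\le\int_{D'}\big[F(Mj\otimes\hat\nu)-MF^\infty(j\otimes\hat\nu)\big]dx'\qquad\text{for all }M>0 .
$$

The integrand is at most F(0) and is nonincreasing in M. By (E₁), it tends to −∞ wherever j ≠ 0. Hence j = 0 a.e. on D′. ∎

### 6.2 An inequality on the singular set

Write D^s u = ηθ in Ω, where θ = |D^s u|. We use the following standard facts.

- η has rank one θ-a.e. (Alberti [1]).
- θ vanishes on 𝓗^{n−1}-null sets, and limsup_{r→0} r^{1−n}θ(B_r(y)) < ∞ for 𝓗^{n−1}-a.e. y [2].
- If h ∈ BV_loc, then (h∗ρ_r)(y) has a finite limit as r → 0 for 𝓗^{n−1}-a.e. y [2].

**Lemma 7.** Let u₀ ∈ W^{1,1} and let K ⊂ Ω be compact. For all small r,

$$
\int_K\int\rho_r(x-y)\big[F^\infty(\eta(y))-F'(\nabla u(x);\eta(y))\big]\,dx\,d\theta(y)\le Cr.\tag{6.1}
$$

The integrand is nonnegative.

*Proof.* Let φ ∈ C_c^∞(Ω;[0,1]) equal 1 near K, and put u_r = u∗ρ_r. Then ‖u_r − u‖_{L¹(supp φ)} ≤ Cr. Compare u with u + tφ(u_r − u), divide by t, and let t ↓ 0. This gives

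$$
\int\varphi F^\infty(\eta)\,d\theta\le\int\varphi\,F'(\nabla u;\nabla u_r-\nabla u)\,dx+Cr .
$$

The function F′(ξ;·) is sublinear, and F′(ξ;ξ′ − ξ) ≤ F(ξ′) − F(ξ). Therefore F′(∇u(x);∇u_r(x) − ∇u(x)) is at most

$$
\int\rho_r(x-y)[F(\nabla u(y))-F(\nabla u(x))]\,dy+\int\rho_r(x-y)F'(\nabla u(x);\eta(y))\,d\theta(y).
$$

Integrated against φ, the first term gives ∫(φ∗ρ_r − φ)F(∇u) ≤ Cr. Replacing φ by φ∗ρ_r in ∫φF^∞(η) dθ also costs at most Cr.

This proves the estimate with the weight φ(x) and with y ranging over Ω. Since F′(ξ;·) ≤ F^∞, we may restrict y to K. ∎

### 6.3 Theorem 3(ii) under (U)

By 6.1, it remains to show θ = 0. Suppose not. Then there is a compact K ⊂ Ω such that the restriction θ_K is nonzero and θ_K(Q) ≤ Cℓ(Q)^{n−1} for every cube Q of side ℓ(Q).

For every dyadic cube Q₀, summing over its dyadic subcubes gives

$$
\sum_{Q\subset Q_0}\ell(Q)\theta_K(Q)=2\ell(Q_0)\theta_K(Q_0)\le C|Q_0| .
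$$

By the dyadic Carleson embedding theorem (see [21]), this implies

$$
\sum_Q\ell(Q)\theta_K(Q)\langle h\rangle_Q^2\le C\|h\|_2^2\qquad\text{for all }h\in L^2,
$$

where ⟨h⟩_Q is the mean of h on Q.

Take h = 1_Ω|∇u|^{1/2}. Put s_k(y) = 4⟨h⟩_Q², where Q is the dyadic cube of side 2^{−k} containing y. Then

$$
\sum_k2^{-k}\int s_k\,d\theta_K<\infty.\tag{6.2}
$$

By Chebyshev's inequality, |∇u| ≤ s_k(y) on at least half of Q. So (6.1), with r = 2√n·2^{−k}, gives

$$
\int\gamma(s_k)\,d\theta_K\le C2^{-k}\qquad\text{for all large }k.
$$

For a suitable constant M, it follows that γ(s_k) ≤ M2^{−k} on a set carrying at least half of θ_K. Since γ is nonincreasing, on this set

$$
s_k\ge S_k:=|\{s\ge0:\gamma(s)>M2^{-k}\}| .
$$

By (6.2), the series Σ2^{−k}S_k, taken over large k, converges. As γ is bounded, the layer-cake formula gives ∫₀^∞ γ < ∞. This contradicts (U). ∎

### 6.4 Theorem 3(ii) under (S), and Theorem 4

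In both cases (S) holds, and we must show θ = 0. Put σ = ∇F(∇u).

**Approximation.** Choose φ_k → u₀ in W^{1,1} and ε_k → 0 as in Step 1 of Section 3; uniform convergence is not needed. Let v_k minimize J(v) + ε_k‖∇v‖₂² on φ_k + W₀^{1,2}. Then

$$
\bar J(v_k)\to\min\bar J,\qquad \|\nabla v_k\|_1+\varepsilon_k\|\nabla v_k\|_2^2\le C .
$$

The functional J̄(v) − ∫F(∇v) is convex. Differentiating at u along the segment from u to v_k therefore gives

$$
\bar J(v_k)-\bar J(u)\ge\int_\Omega\big[F(\nabla v_k)-F(\nabla u)-\sigma\cdot(\nabla v_k-\nabla u)\big]\ge c\int_\Omega|\nabla F(\nabla v_k)-\sigma|^2 .
$$

The last inequality holds because F is convex with Lipschitz gradient. So, along a subsequence, ∇F(∇v_k) → σ a.e.

**A second-order estimate.** This estimate is classical (see [5]). Difference quotients give v_k ∈ W^{2,2}_loc. Test the differentiated Euler–Lagrange system with φ²∂_i v_k, where φ ∈ C_c^∞(Ω). The assumptions on g give ∂_i[∇_y g(x,v_k)]·∂_i v_k ≥ −C|∇v_k|. The Cauchy–Schwarz inequality for the form D²F + 2ε_k I then yields

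$$
\sum_i\int\varphi^2D^2F(\nabla v_k)(\partial_i\nabla v_k,\partial_i\nabla v_k)\le C\int\Big[\frac{|\nabla v_k|^2}{1+|\nabla v_k|}+\varepsilon_k|\nabla v_k|^2+|\nabla v_k|\Big]\le C.\tag{6.3}
$$

**A consequence of Lemma 7.** Suppose θ ≠ 0, and let h ∈ BV_loc(Ω) be bounded below. By (6.1) and the facts in 6.2, there are a point y and a sequence r → 0 such that:

- η₀ = η(y) has rank one;
- (h∗ρ_r)(y) stays bounded;
- ∫ρ_r(x − y)[F^∞(η₀) − σ(x)·η₀] dx → 0.

Chebyshev's inequality then provides a constant M and points x_l, outside any prescribed null set, with

$$
h(x_l)\le M,\qquad\sigma(x_l)\cdot\eta_0\to F^\infty(\eta_0).\tag{6.4}
$$

**Proof of Theorem 3(ii) under (S).** Put

$$
H(\xi)=\xi\cdot\nabla F(\xi)-F(\xi)=F^*(\nabla F(\xi)).
$$

Then −F(0) ≤ H ≤ C(1+|ξ|). By (S) and the Cauchy–Schwarz inequality,

$$
|\partial_iH(\nabla v_k)|=|D^2F(\nabla v_k)(\nabla v_k,\partial_i\nabla v_k)|\le C|\nabla v_k|+D^2F(\nabla v_k)(\partial_i\nabla v_k,\partial_i\nabla v_k).
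$$

By (6.3), H(∇v_k) is bounded in W^{1,1}_loc. This bound replaces the DuBois-Reymond equation.

A subsequence of H(∇v_k) converges a.e. to some h ∈ BV_loc, and F\*(σ) ≤ h a.e. by lower semicontinuity. If θ ≠ 0, then (6.4) gives F(tη₀) ≥ tσ(x_l)·η₀ − M. Letting l → ∞,

$$
-M\le F(t\eta_0)-tF^\infty(\eta_0)\le F(0)\qquad\text{for all }t\ge0 .
$$

This contradicts (E₁). ∎

**Proof of Theorem 4.** We have

$$
|\nabla\log(1+|\nabla v_k|)|\le(1+|\nabla v_k|)^{-3}|\nabla^2v_k|^2+1+|\nabla v_k| .
$$

By (1.2) with μ ≤ 3 and by (6.3), the functions log(1+|∇v_k|) are bounded in W^{1,1}_loc.

The map ∇F is a diffeomorphism onto an open set, so ∇v_k → ∇u a.e. Hence h = log(1+|∇u|) belongs to BV_loc(Ω).

If θ ≠ 0, the matrices ∇u(x_l) given by (6.4) are bounded. A limit point ξ satisfies ∇F(ξ)·η₀ = F^∞(η₀). Then F is affine on the ray ξ + [0,∞)η₀, which contradicts strict convexity. ∎
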